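\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\De}{\mathcal{D}^{\epsilon}}
\newcommand{\Dr}{\mathcal{D}^{\rho}}
\newcommand{\Fund}{\mathcal{F}_{2}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\title{Every Genus Two Riemann Surface\\ Is Formed from Sewn Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mason and Tuite expressed the period matrix of a surface sewn from two flat tori, or from one flat torus and a handle, by holomorphic maps $F^{\epsilon}$ and $F^{\rho}$, and inverted both near a two-torus degeneration. We show that every point of the Siegel fundamental domain has exactly one preimage under $F^{\epsilon}$. Hence every genus two Riemann surface is sewn from two flat tori, and this fails if the constant $\frac14$ defining the sewing domain is decreased. We invert $F^{\rho}$ on an explicit domain which likewise contains every genus two surface. Both maps are locally biholomorphic everywhere. The map $F^{\rho}$ has arbitrarily large fibres, whereas $F^{\epsilon}$ is injective at least when $\frac14$ is replaced by $\frac16$.
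\end{abstract}

\section{Introduction}

This paper concerns the range of the two procedures by which Mason and Tuite \cite{MT1}, following Yamada \cite{Y}, build a genus two Riemann surface out of flat tori. In the \emph{$\epsilon$-formalism} two tori are joined by the relation $z_1z_2=\epsilon$ between their flat coordinates. In the \emph{$\rho$-formalism} one torus is joined to itself by $z_1z_2=\rho$. Taking the period matrix gives holomorphic maps $F^{\epsilon}$ and $F^{\rho}$ on explicit parameter domains $\De$ and $\Dr$. We ask which surfaces occur, and how far the period matrix determines the parameters.

The question comes from the theory of vertex operator algebras. Genus two partition and correlation functions are defined there as series in the sewing parameters \cite{MT2}, \cite{MT3}, \cite{GT}, so they live on $\De$ or $\Dr$. To regard them as functions of the surface, or to compare the two formalisms, one has to invert the sewing maps. This is done in \cite[Propositions 4.8, 6.12 and Theorem 7.1]{MT1} by the inverse function theorem, on unspecified neighborhoods of the points where the surface degenerates into two tori. We know of no later enlargement of these neighborhoods. That every genus two surface can be sewn from two tori is asserted in \cite{T}. This is clear if arbitrary local coordinates are allowed, but we know of no earlier proof for flat coordinates.

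The closest general results belong to the theory of Kleinian groups. Sewn tori are uniformized by groups $\ZZ^2*\ZZ^2$ and $\ZZ^2*\ZZ$, and by Maskit's theorem on Koebe groups \cite{Ma1} every genus two surface is uniformized by groups of these two types. However, the curves that define those groups are only Jordan curves, whereas sewing requires round circles. The distinction is the same as that between Schottky groups and classical Schottky groups. Kra \cite{Kr2} and Earle and Marden \cite{EM} used Kleinian groups to obtain global plumbing coordinates on Teichm\"uller space, while Hinich \cite{Hi} showed that a general plumbing need not give even local coordinates.

The contents are as follows. Section \ref{Sect_Back} fixes notation. In Section \ref{Sect_Klein} we deduce from standard deformation theory that both sewing maps are locally biholomorphic on their whole domains (Theorem \ref{Thm_local}).

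Section \ref{Sect_Eps} contains the main result (Theorem \ref{Thm_main}): \emph{every point of the Siegel fundamental domain $\Fund$ has exactly one preimage in $\De$}, and the inverse is holomorphic on a neighborhood of $\Fund$. It follows that every genus two surface is sewn from two flat tori, and we show that the constant $\frac14$ in the definition of $\De$ is the smallest for which this is true (Corollary \ref{Cor_all}). The proof consists in showing that the boundary of $\De$ is mapped away from $\Fund$. An area inequality does this except where the two tori are almost aligned. There a second test function shows that the surface is too twisted for its period matrix to be reduced. These inequalities are in the tradition of the Grunsky inequalities (see \cite{SS} for higher genus) and of Shiba's disc of moduli \cite{Sh}, \cite{MS}. We also prove that $F^{\epsilon}$ is injective on the subdomain defined by the constant $\frac14e^{-\pi/8}>\frac16$ (Theorem \ref{Thm_inj}).

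In Section \ref{Sect_Rho} we invert $F^{\rho}$ on an explicit domain containing every non-diagonal point of $\Fund$ (Theorem \ref{Thm_rho}). We then show that $F^{\rho}$ is not injective, and indeed has arbitrarily large fibres (Theorem \ref{Thm_noninj}). Section \ref{Sect_Comp} extends the comparison of the two formalisms to all genus two surfaces. One natural question is left open: we do not decide whether $F^{\epsilon}$ is injective on all of $\De$.

\section{The Sewing Domains and the Siegel Fundamental Domain}
\label{Sect_Back}

We collect here the results that we take from \cite{MT1}, numbered as in the arXiv version, together with some classical facts. For $\tau\in\HH_1$ let $\Lambda_\tau=2\pi i(\ZZ\tau+\ZZ)$, and let $D(\tau)$ be the length of its shortest non-zero vector. Points of the Siegel upper half-space $\HH_2$ are written $\Omega=X+iY$, and we put $\bar1=2$, $\bar2=1$.

The first sewing domain is
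\begin{equation}
\De=\{(\tau_1,\tau_2,\epsilon)\in\HH_1\times\HH_1\times\CC:\ |\epsilon|<\tfrac14D(\tau_1)D(\tau_2)\}. \label{Deps}
\end{equation}
For $\x\in\De$ with $\epsilon\neq0$, choose radii $r_a<\frac12D(\tau_a)$ with $r_1r_2=|\epsilon|$. Remove the disc $|z_a|<r_a$ from $\CC/\Lambda_{\tau_a}$ to obtain $\hat S_a$, and glue the boundaries by $z_1z_2=\epsilon$. The resulting surface $S_\x$ does not depend on the radii. Its homology basis $a_1,b_1,a_2,b_2$ comes from the periods $2\pi i,2\pi i\tau_a$, and $F^{\epsilon}(\x)$ is its period matrix.

Let $\Gamma_1,\Gamma_2\subset Sp(4,\ZZ)$ be the copies of $SL(2,\ZZ)$ belonging to the two tori, and let $G$ be generated by these and the interchange of the tori. An element of $\Gamma_a$ acts on $\De$ by the usual action on $\tau_a$ and by $\epsilon\mapsto\epsilon/(c\tau_a+d)$. The map $F^{\epsilon}:\De\to\HH_2$ is holomorphic and $G$-equivariant. It sends $(\tau_1,\tau_2,0)$ to $\diag(\tau_1,\tau_2)$ and is locally biholomorphic at such points \cite[Theorems 4.2, 4.6 and Proposition 4.8]{MT1}.

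The second sewing domain is\footnote{The inequality $2|\rho|^{1/2}<D(\tau)$ says that each disc is embedded in the torus. It is assumed in the construction of \cite[Section 6.1]{MT1}, but is missing from the displayed definition of the domain there.}
\begin{equation}
\Dr=\{(\tau,w,\rho):\ 0<2|\rho|^{1/2}<\min(D(\tau),|w-\lambda|)\ \text{ for all }\lambda\in\Lambda_\tau\}. \label{Drho}
\end{equation}
Here $S_\x$ is obtained from $\CC/\Lambda_\tau$ by removing the discs of radius $|\rho|^{1/2}$ about $0$ and $w$, and gluing their boundaries by $z\mapsto w+\rho/z$. The sewing circle is the cycle $a_2$. Let $L\subset Sp(4,\ZZ)$ be the group of matrices with last row $(0,0,0,1)$. It is generated by $\Gamma_1$ and a Heisenberg group, and its centre $Z$ is generated by $\Omega_{22}\mapsto\Omega_{22}+1$. Since $b_2$ is defined only up to multiples of $a_2$, we regard the period matrix as a map $F^{\rho}:\Dr\to\HH_2/Z$. It is holomorphic and $L$-equivariant. In the coordinates $\Omega_{11},\Omega_{12},Q=e^{2\pi i\Omega_{22}}$ it extends holomorphically to $\rho=0$, with
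\begin{equation}
\Omega_{11}=\tau+O(\rho),\quad 2\pi i\Omega_{12}=w+O(\rho),\quad Q=-\frac{\rho}{K(\tau,w)^2}+O(\rho^2), \label{rhoexp}
\end{equation}
where $K$ is the elliptic prime form \cite[Section 6]{MT1}.

For $\gamma\in Sp(4,\ZZ)$ with lower blocks $C_\gamma,D_\gamma$ put $j(\gamma,\Omega)=\det(C_\gamma\Omega+D_\gamma)$. Siegel's fundamental domain $\Fund$ is defined by
\begin{equation}
|X_{ab}|\le\tfrac12,\qquad 0\le2Y_{12}\le Y_{11}\le Y_{22},\qquad |j(\gamma,\Omega)|\ge1\ \text{ for all }\gamma. \label{Fund}
\end{equation}
It is connected and meets every orbit, and $Y_{11}\ge\sqrt3/2$ on it \cite{Si}, \cite{Kl}. Let $\mathcal R$ be the union of the $Sp(4,\ZZ)$-orbits of the diagonal matrices. The period map from genus two Teichm\"uller space is a holomorphic covering of $\HH_2\setminus\mathcal R$ (see \cite{Me}). By Torelli's theorem, the period matrix determines a genus two surface together with its homology basis.

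Finally, give the annulus $r<|z|<R$ the modulus $\frac1{2\pi}\log(R/r)$. If a surface contains annuli of moduli $m,m'$ whose core curves $c,c'$ have geometric intersection number $i(c,c')$, then \cite{Mi}
\begin{equation}
m\,m'\,i(c,c')^2\le1. \label{lengtharea}
\end{equation}
In the $\epsilon$-formalism the sewing circle is the core of a round annulus of modulus
\begin{equation}
\frac1{2\pi}\log\frac{D(\tau_1)D(\tau_2)}{4|\epsilon|}. \label{collar}
\end{equation}

\section{Kleinian Groups and Local Invertibility}
\label{Sect_Klein}

In this section the two formalisms are treated together. We write $F$ for either sewing map and $\mathcal D$ for its domain, with the locus $\epsilon=0$ removed.

To $\x=(\tau_1,\tau_2,\epsilon)$ we attach the group $\mathcal K_\x$ of M\"obius transformations generated by the translations of $z$ by $2\pi i,2\pi i\tau_1$ and the translations of $\epsilon/z$ by $2\pi i,2\pi i\tau_2$. To $\x=(\tau,w,\rho)$ we attach the group $\mathcal K_\x$ generated by the translations by $2\pi i,2\pi i\tau$ and by $g(z)=w+\rho/z$. We need two known facts.

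First, let $\x\in\mathcal D$. By the combination theorems \cite[Chapter VII]{Ma2}, $\mathcal K_\x$ is a geometrically finite Kleinian group isomorphic to $\ZZ^2*\ZZ^2$ or $\ZZ^2*\ZZ$. Its region of discontinuity $O_\x$ is connected, $O_\x/\mathcal K_\x=S_\x$, and this covering corresponds to the normal closure of the sewing circle in $\pi_1(S_\x)$.

Second, let $\mu$ be a Beltrami coefficient on $S_\x$. Lift it to $O_\x$, extend it by zero, and let $f^\mu$ be the quasiconformal map of the sphere with this coefficient that fixes $0,2\pi i,\infty$. For $k\in\mathcal K_\x$, the M\"obius transformation $f^\mu k(f^\mu)^{-1}$ depends only on the class of $\mu$ in the Teichm\"uller space $\mathcal T$ of $S_\x$, and depends on it holomorphically \cite{Be}, \cite{Kr1}. Let $\Pi:\mathcal T\to\HH_2$ be the period map.

\begin{proposition}\label{Prop_P}
There is a holomorphic map $P:\mathcal T\to\CC^3$ with $P(0)=\x$ such that $f^\mu$ conjugates each generator of $\mathcal K_\x$ to the corresponding generator of $\mathcal K_{P(\mu)}$. If $P(\mu)\in\mathcal D$ then $F(P(\mu))=\Pi(\mu)$, modulo $Z$ in the $\rho$-formalism.
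\end{proposition}

\pf Conjugation by $f^\mu$ preserves the translation by $2\pi i$. It takes a parabolic fixing $\infty$ or $0$ to another such parabolic, and a transformation sending $0$ to $\infty$ to another such transformation. It also preserves the orientation of a lattice basis. So the conjugated generators have the required form, and their parameters define $P$.

If $\x'=P(\mu)\in\mathcal D$, then $f^\mu$ maps $O_\x$ onto $O_{\x'}$. It induces a map $S_\x\to S_{\x'}$ with coefficient $\mu$ that is compatible with the natural surjections from homology onto the abelianized groups. In the $\epsilon$-formalism these surjections are isomorphisms, so the homology bases correspond. In the $\rho$-formalism their kernel is spanned by $a_2$. A symplectic automorphism that is the identity modulo $a_2$ has the form $b_2\mapsto b_2+na_2$, so the period matrices agree modulo $Z$. \qed

\begin{theorem}\label{Thm_local}
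The maps $F^{\epsilon}$ and $F^{\rho}$ are locally biholomorphic at every point of $\De$ and $\Dr$. For $\x\in\mathcal D$, the local inverse at $\x$ continues analytically along every path in $\HH_2\setminus\mathcal R$. For each value $\x'$ of the continuation, $\mathcal K_{\x'}$ is quasiconformally conjugate to $\mathcal K_\x$, generator by generator.
\end{theorem}

\pf The points with $\epsilon=0$ are covered by \cite{MT1}. Otherwise $F\circ P=\Pi$ near $0\in\mathcal T$. Since $d\Pi$ is invertible and all three spaces have dimension three, $dF$ is invertible at $\x$. The local inverse is $P\circ\Pi^{-1}$, and paths lift through the covering $\Pi$. \qed

\section{Inverting the Period Map in the $\epsilon$ Formalism}
\label{Sect_Eps}

We first bound the period matrix in terms of the sewing parameters. We use the bounds to keep the image of the boundary of $\De$ away from $\Fund$, and then obtain the main theorem by a covering argument.

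Call a point of $\De$ \emph{reduced} if $D(\tau_1)=D(\tau_2)=2\pi$. Every orbit of $\Gamma_1\times\Gamma_2$ contains a reduced point. At such a point we use the coordinates $u_a=z_a/2\pi i$. The lattices become $\ZZ+\ZZ\tau_a$, and the sewing relation becomes
\[
u_1u_2=-\frac{\epsilon}{4\pi^2}=r^2e^{i\varphi},\qquad 0\le r<\tfrac12 .
\]
We take $\hat S_a$ to be the complement of the disc $|u_a|<r$, and put
\begin{gather*}
\delta=1-\pi r^2,\qquad \psi=\varphi/2,\qquad \eta_a=\Im\tau_a-1,\\
X^0=X-\diag(\Re\tau_1,\Re\tau_2),\qquad Y^0=Y-\diag(\eta_1,\eta_2).
\end{gather*}
For $p\in\CC^2$ let $\nu_p$ be the holomorphic form with $a$-periods $p$, and hence $b$-periods $\Omega p$. Write $\nu_p=g_a\,du_a$ on $\hat S_a$. Then $\sum_a\int_{\hat S_a}|g_a|^2=p^*Yp$, where functions are integrated against Euclidean area.

\subsection{An Area Inequality}

\begin{lemma}\label{Lem_area}
At a reduced point we have $\eta_a\le1/(Y^{-1})_{aa}$. Moreover, if $p\in\CC^2$ and $\xi=\frac1{2i}(\Omega-\diag(\tau_1,\tau_2))p$, then
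\begin{equation}
\sum_{a=1,2}|p_a+\xi_a+e^{-i\varphi}\xi_{\bar a}|^2\le\delta\,p^*Y^0p. \label{area}
\end{equation}
In particular $Y^0$ is positive semidefinite.
\end{lemma}

\pf The case $r=0$ is trivial, so let $r>0$. The sewing circle is null-homologous, so near it $\nu_p$ has a primitive $f=\sum_kc^{(a)}_ku_a^k$. The sewing relation gives $c^{(\bar a)}_{-1}=r^2e^{i\varphi}c^{(a)}_1$. For $\beta=du_a$ or $d\bar u_a$, the bilinear relation on $\hat S_a$ reads
\[
\int_{\hat S_a}\nu_p\wedge\beta=p_a\oint_{b_a}\beta-(\Omega p)_a\oint_{a_a}\beta-\oint_{|u_a|=r}f\beta .
\]
The choice $\beta=du_a$ gives $c^{(a)}_{-1}=-\xi_a/\pi$. On the circle $d\bar u_a=-r^2u_a^{-2}du_a$, so the choice $\beta=d\bar u_a$ gives
\[
I_a:=\int_{\hat S_a}g_a=p_a\Im\tau_a+\xi_a+e^{-i\varphi}\xi_{\bar a}.
\]
We claim that
\begin{equation}
\int_{\hat S_a}|g_a|^2\ge\eta_a|p_a|^2+\delta^{-1}|I_a-\eta_ap_a|^2. \label{CS}
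\end{equation}
If $\eta_a\ge0$, cut $\hat S_a$ into the part $|\Im u_a|\le\frac12$, of area $\delta$, and a cylinder of area $\eta_a$. The integral of $g_a$ over the cylinder is $\eta_ap_a$, and the Cauchy--Schwarz inequality on the two parts gives (\ref{CS}). If $\eta_a<0$, then $\hat S_a$ has area $\delta+\eta_a$, and two applications of the same inequality give
\[
\frac{|I_a-\eta_ap_a|^2}{\delta}\le\frac{|I_a|^2}{\delta+\eta_a}+|\eta_a||p_a|^2\le\int_{\hat S_a}|g_a|^2-\eta_a|p_a|^2 .
\]
Summing (\ref{CS}) over $a$ proves (\ref{area}). Also (\ref{CS}) gives $p^*Yp\ge\eta_a|p_a|^2$, and minimizing over $p$ with $p_a=1$ proves the first assertion. \qed

\begin{corollary}\label{Cor_disc}
At a reduced point we have
\begin{gather}
|1-\Omega_{12}\sin\varphi|^2+2\delta Y_{12}\cos\varphi\le\delta^2, \label{disc}\\
|\Omega_{12}|\ge\pi r^2. \label{koebe}
\end{gather}
If $|\varphi|<\pi$ and $\one=(1,1)^T$, then also
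\begin{equation}
\one^TY^0\one\le\frac{2\delta}{\cos^2\psi},\qquad \one^TX^0\one\ge2\tan\psi-\frac{\delta}{\cos^2\psi}. \label{oneone}
\end{equation}
\end{corollary}

\pf Take $p=(1,0)^T$ in (\ref{area}), so that $\xi_2=\Omega_{12}/2i$. Put $A=1+\xi_1+e^{-i\varphi}\xi_2$ and $A'=\xi_1+e^{i\varphi}\xi_2$. The inequality becomes
\[
|A|^2+|A'|^2\le\delta(1+2\Re\xi_1)=\delta\Re(A+A')-\delta Y_{12}\cos\varphi .
\]
By the parallelogram law this is
\[
|A-A'|^2+|A+A'-\delta|^2+2\delta Y_{12}\cos\varphi\le\delta^2 .
\]
Since $A-A'=1-\Omega_{12}\sin\varphi$, we obtain (\ref{disc}).

Let $m=(\sin^2\varphi+\delta^2\cos^2\varphi)^{1/2}\le1$. By (\ref{disc}),
$|\Omega_{12}|^2\sin^2\varphi-2m|\Omega_{12}|+1-\delta^2\le0$. Multiplying by $1-\delta^2$ turns this into $(m|\Omega_{12}|-1+\delta^2)^2\le\delta^2|\Omega_{12}|^2$. Hence $1-\delta^2\le(1+\delta)|\Omega_{12}|$, which is (\ref{koebe}).

Finally take $p=\one$ and put $\zeta=\one^T(X^0+iY^0)\one$, so that $\xi_1+\xi_2=\zeta/2i-1$. The left side of (\ref{area}) is at least
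\[
\tfrac12|2+(1+e^{-i\varphi})(\xi_1+\xi_2)|^2=\tfrac12\cos^2\psi\,|\zeta-2\tan\psi|^2,
\]
and the right side is $\delta\Im\zeta$. So $\zeta-2\tan\psi$ lies in the disc with diameter $[0,2i\delta/\cos^2\psi]$, which gives (\ref{oneone}). \qed

\medskip
We also need a version with general test functions. Write $u=x+iy$, and let $\Sigma_r$ be the strip $|y|\le1/\sqrt2$ with the discs of radius $r$ about the integers removed.

\begin{lemma}\label{Lem_test}
Consider a reduced point with $r>0$ and $\Im\tau_1,\Im\tau_2\ge\sqrt2$. Let $p,q\in\mathbb R^2$, and let $U_1,U_2$ be real Lipschitz functions on $\Sigma_r$ with
\[
U_a(u+1)=U_a(u)+p_a,\qquad U_a(x\pm i/\sqrt2)=p_ax\pm q_a/2,
\]
and with $U_1(u_1)=U_2(u_2)$ on the sewing circle. Put $E=\sum_a\int_{\Sigma_r/\ZZ}|\nabla U_a|^2$. Then
\[
|p^TX^0p-p^Tq|\le E/2 .
\]
If $p=0$, then $q_1^2\le EY_{11}$.
\end{lemma}

\pf The surface consists of the core $S'$, formed by the two copies of $\Sigma_r/\ZZ$, and two cylinders of heights $\Im\tau_a-\sqrt2$. Let $\alpha$ be the closed form equal to $dU_a$ on the core and to $p_a\,dx$ on the cylinders. Its $a$-periods are $p_a$ and its $b$-periods are $q_a+p_a\Re\tau_a$. Put $J=p^TYp-\sum_ap_a^2(\Im\tau_a-\sqrt2)$. The integral of $\alpha\wedge\nu_p$ over the $a$th cylinder is $ip_a^2(\Im\tau_a-\sqrt2)$, so the bilinear relation gives
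\[
\int_{S'}\alpha\wedge\nu_p=\Delta+iJ,\qquad \Delta=p^TX^0p-p^Tq .
\]
The squared norm of $\nu_p$ on that cylinder is at least $p_a^2(\Im\tau_a-\sqrt2)$, so its squared norm on $S'$ is at most $J$. By Cauchy--Schwarz, $\Delta^2+J^2\le EJ$, whence $|\Delta|\le E/2$. If $p=0$, pair $\alpha$ with $\nu_{(1,0)}$ instead. \qed

\subsection{The Boundary of the Sewing Domain}

\begin{proposition}\label{Prop_bdry}
There is no sequence of reduced points with $r\to\frac12$ whose period matrices converge to a point $\Omega\in\HH_2$ satisfying
\begin{equation}
|X_{12}|\le\tfrac12,\qquad 2|Y_{12}|\le\min(Y_{11},Y_{22}). \label{hyp}
\end{equation}
\end{proposition}

\pf Suppose that such a sequence exists. Changing the sign of $\epsilon$ changes the sign of $\Omega_{12}$, and passing to the mirror image $(-\bar\tau_1,-\bar\tau_2,\bar\epsilon)$ changes $\Omega$ to $-\bar\Omega$. So we may assume that $0\le\varphi\le\pi/2$ along the sequence. The $\eta_a$ are bounded by Lemma \ref{Lem_area}, and we pass to a subsequence along which $\varphi,\eta_1,\eta_2$ converge. In Steps 1 and 2 all quantities denote limits. The limit of $\delta$ is $\delta_0=1-\pi/4<0.215$.

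\medskip\noindent\emph{Step 1: $\sin\varphi<\frac14$.} Let $s=\sin\varphi$, and suppose that $s>0$. Then (\ref{disc}) says that $\Omega_{12}$ lies in the disc with centre $1/s-i\delta_0\cos\varphi/s^2$ and radius $\delta_0/s^2$. Hence $1/s-\delta_0/s^2\le\frac12$, that is, $s^2-2s+2\delta_0\ge0$. This fails for $\frac14\le s\le1$. It follows that
\begin{equation}
\cot\psi>7.84,\qquad 2\delta_0/\cos^2\psi<0.44. \label{numbers}
\end{equation}

\noindent\emph{Step 2: $\Im\tau_a>\frac32$.} By Step 1 and (\ref{hyp}) we have $1-sX_{12}>\frac78$. So (\ref{disc}) gives $-2\delta_0Y_{12}\cos\varphi>0.719$, and $-Y_{12}>\frac53$. Suppose that $\eta_1\le\frac12$. Then (\ref{hyp}) gives
\[
Y^0_{11}\ge-2Y_{12}-\tfrac12>\tfrac{17}{6},\qquad Y^0_{11}+Y_{12}\ge\tfrac12Y^0_{11}-\tfrac14>0.4\,Y^0_{11}.
\]
On the other hand, Cauchy--Schwarz for the semidefinite form $Y^0$, together with (\ref{oneone}) and (\ref{numbers}), gives $(Y^0_{11}+Y_{12})^2\le0.44\,Y^0_{11}$. Thus $Y^0_{11}<2.75$, a contradiction. The same argument applies to $\eta_2$. Hence Lemma \ref{Lem_test} applies to all late terms of the sequence.

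\medskip
The remaining steps use an auxiliary function $v$. On the strip $0\le x\le1$ put $v=0$ for $|u|\le\frac12$, $v=1$ for $|u-1|\le\frac12$, and
\[
v=\frac12+\frac{x-\frac12}{\min(1,\,2|u-\frac12|^2)}
\]
elsewhere. Extend it by $v(u+1)=v(u)+1$. Then $v$ is locally Lipschitz away from $\frac12+\ZZ$. It satisfies $v(1-u)=1-v(u)$, it equals $x$ for $|y|\ge1/\sqrt2$, and
\begin{equation}
0\le x-v\le\tfrac12\qquad\text{for }0\le x\le\tfrac12. \label{xv}
\end{equation}
Let $R$ be the part of $\Sigma_{1/2}$ with $0\le x\le\frac12$. For $0<h\le\frac12$ we have
\begin{equation}
\operatorname{area}(R\cap\{0\le y\le h\})\le2\delta_0h^3,\qquad \int_{R\cap\{y\ge h\}}|\nabla v|^2\le\frac14\Big(\frac1h-1.15\Big), \label{vest}
\end{equation}
and likewise in the lower half-plane. The first bound holds because $(\frac12-\sqrt{1/4-y^2})/y^2$ is increasing and there is equality at $h=\frac12$. For the second, note that $v=\frac12+\frac12\Re\zeta$ with $\zeta=1/(u-\frac12)$ on the part of $R$ where $|u-\frac12|\le1/\sqrt2$. The energy there is one quarter of the area of the image in the $\zeta$-plane. For $y\ge h$ that image lies in the rectangle $[-1,0]\times[-1/h,0]$ and outside the disc $|\zeta|<\sqrt2$, so its area is at most $1/h-(\pi+2)/4$. On the rest of the upper half of $R$ we have $v=x$, and the area is $\sqrt2/4-(\pi+2)/16$. Since $(\pi+2)/2-\sqrt2>1.15$, the bound follows.

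We also note that on the sewing circle $e^{-i\psi}u_2$ is the complex conjugate of $e^{-i\psi}u_1$. Therefore
\begin{equation}
y\cos\psi-x\sin\psi\ \text{ takes opposite values at }u_1\text{ and }u_2. \label{match}
\end{equation}

\noindent\emph{Step 3: the limit of $\varphi$ is not positive.} Suppose that it is. For a late term of the sequence put $k=\cot\psi$ and $B=\sqrt k>2.8$. Let $[\,\cdot\,]_B$ denote truncation to the interval $[-B,B]$, and define
\[
U=v+[\,x-v-ky\,]_B .
\]
Near $\frac12+\ZZ$ we have $U=x-ky$, so $U$ is Lipschitz. Also $U(u+1)=U(u)+1$ and $U(x\pm i/\sqrt2)=x\mp B$. For $|u|\le\frac12$ we have $U=[x-ky]_B$. By (\ref{match}), Lemma \ref{Lem_test} applies to $U_1=U$, $U_2=-U$, with $p=(1,-1)^T$ and $p^Tq=-4B$. If $E_U$ is the energy of $U$ on $\Sigma_r/\ZZ$, we obtain $p^TX^0p\le E_U-4B$. With (\ref{oneone}) and (\ref{numbers}) this gives
\begin{equation}
4X_{12}=\one^TX^0\one-p^TX^0p\ge4B-E_U-0.22 . \label{X12}
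\end{equation}

The annulus $r\le|u|\le\frac12$ contributes at most $(1+k^2)\pi(\frac14-r^2)$ to $E_U$, and this tends to $0$. Since $U(1-u)=1-U(u)$, the rest of $E_U$ is twice the energy on $R$. By (\ref{xv}), the part of $R$ where the truncation is inactive, so that $|\nabla U|^2=1+k^2$, lies in $-B\le ky\le B+\frac12$. The part where it is active, so that $\nabla U=\nabla v$, lies in $\{ky\ge B\}\cup\{ky\le\frac12-B\}$. Since $(B+\frac12)/k<\frac12$, we may use (\ref{vest}) to get
\begin{align*}
E_U&\le4\delta_0(1+k^{-2})\Big(1+\big(1+\tfrac1{2B}\big)^3\Big)B+\frac12\Big(1+\frac{B}{B-\frac12}\Big)B-1.15+o(1)\\
&\le(0.875\cdot2.64+1.11)B-1.15+o(1)=3.42\,B-1.15+o(1).
\end{align*}
Now (\ref{X12}) gives $4X_{12}\ge0.58B+0.93-o(1)$. In the limit $X_{12}>0.63$, contrary to (\ref{hyp}).

\medskip\noindent\emph{Step 4: the limit of $\varphi$ is not zero.} Suppose that it is, and fix $0<h<\frac14$. Let $\phi$ be the continuous odd function that equals $0$ on $[0,h]$, equals $1$ on $[2h,\infty)$, and is linear on $[h,2h]$. Put
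\[
V=\phi\big(y\cos\psi-(x-v)\sin\psi\big).
\]
For late terms of the sequence, $V$ has period $1$, vanishes near $\frac12+\ZZ$, and equals $\pm1$ for $y=\pm1/\sqrt2$. By (\ref{match}), Lemma \ref{Lem_test} applies to $U_1=V$, $U_2=-V$, with $p=0$ and $q_1=2$. As $\psi\to0$ and $r\to\frac12$, the energy of $V$ tends to that of $\phi(y)$ on $\Sigma_{1/2}/\ZZ$, which is at most $8\delta_0(2h)^3/h^2$ by (\ref{vest}). Hence in the limit $4\le128\,\delta_0hY_{11}$. This is false for small $h$, and the proof is complete. \qed

\subsection{Invertibility over the Fundamental Domain}

\begin{lemma}\label{Lem_compact}
Let $\x_n\in\De$, and suppose that $\Omega_n=F^{\epsilon}(\x_n)$ converges to a point $\Omega\in\HH_2$ which is diagonal or lies in $\Fund$. Then $\x_n$ has a subsequence converging in $\De$.
\end{lemma}

\pf Let $\gamma\in\Gamma_1\times\Gamma_2$. Then $C_\gamma$ is diagonal and $(\gamma\Omega)_{12}=\Omega_{12}/j(\gamma,\Omega)$. If $C_\gamma\ne0$ then $|j(\gamma,\Omega)|\ge\min(Y_{11},Y_{22},\det Y)$. We claim that
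\begin{equation}
\inf\{|j(\gamma,\Omega)|:\ \gamma\in\Gamma_1\times\Gamma_2,\ C_\gamma\neq0\}>\frac4\pi|\Omega_{12}|. \label{jbound}
\end{equation}
This is clear for diagonal $\Omega$. For $\Omega\in\Fund$ put $y=Y_{11}$. By (\ref{Fund}) the left side is at least $\max(1,\min(y,\frac34y^2))$, and the right side is at most $\frac2\pi\sqrt{1+y^2}$. The latter is less than $1$ for $y\le\frac65$, and less than $0.9y\le\min(y,\frac34y^2)$ for $y\ge\frac65$. This proves (\ref{jbound}).

The matrix $(\Im\gamma\Omega)^{-1}$ has determinant $|j(\gamma,\Omega)|^2/\det Y$. It is the Gram matrix of the rows of $(C_\gamma\ D_\gamma)$ for the positive definite form
\[
(c,d)\mapsto cYc^T+(cX+d)Y^{-1}(cX+d)^T .
\]
The corresponding forms for $\Omega_n$ converge to this one. Hence $|j(\gamma,\Omega_n)/j(\gamma,\Omega)|\to1$ uniformly in $\gamma$, and the diagonal entries of $(\Im\gamma\Omega_n)^{-1}$ have a positive lower bound independent of $\gamma$ and $n$.

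Choose $\gamma_n\in\Gamma_1\times\Gamma_2$ so that $\gamma_n\x_n$ is reduced and has $|\Re\tau_a|\le\frac12$. By the first assertion of Lemma \ref{Lem_area}, the moduli of these points have bounded imaginary parts. So we may assume that $\gamma_n\x_n$ converges in $\HH_1\times\HH_1\times\CC$. Let $r_n$ be its radius parameter.

If $\lim r_n<\frac12$, the limit point lies in $\De$. Then $\Omega_n$ and $\gamma_n\Omega_n$ both converge in $\HH_2$. By proper discontinuity $\gamma_n$ takes only finitely many values, and the Lemma follows.

If $r_n\to\frac12$, then (\ref{koebe}) gives $\limsup|j(\gamma_n,\Omega_n)|\le\frac4\pi|\Omega_{12}|$. By (\ref{jbound}), $C_{\gamma_n}=0$ for large $n$. Then $\x_n$ is itself reduced, with radius parameter $r_n$. This contradicts Proposition \ref{Prop_bdry}. \qed

\medskip
We can now prove the main result.

\begin{theorem}\label{Thm_main}
There is a $G$-invariant connected open set $\mathcal U^{\epsilon}\subset\HH_2$, containing $\Fund$ and all diagonal matrices, whose full preimage in $\De$ is mapped biholomorphically onto $\mathcal U^{\epsilon}$ by $F^{\epsilon}$. In particular, each point of $\Fund$ equals $F^{\epsilon}(\x)$ for exactly one $\x\in\De$.
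\end{theorem}

\pf Let $\mathcal Z\subset\HH_2$ be the set of limits of sequences $F^{\epsilon}(\x_n)$ for which $\x_n$ leaves every compact subset of $\De$. It is closed and $G$-invariant. The union of $\Fund$ and the diagonal matrices is connected, and by Lemma \ref{Lem_compact} it misses $\mathcal Z$. Let $\mathcal U^{\epsilon}$ be the component of $\HH_2\setminus\mathcal Z$ that contains it. This component is $G$-invariant because $G$ preserves the set of diagonal matrices.

Over $\mathcal U^{\epsilon}$ the map $F^{\epsilon}$ is proper, and by Theorem \ref{Thm_local} it is locally biholomorphic. So it is a finite covering. A point with $\epsilon\ne0$ has period matrix outside $\mathcal R$, so the only preimage of $\diag(\tau_1,\tau_2)$ is $(\tau_1,\tau_2,0)$. Thus the covering has one sheet. \qed

\begin{corollary}\label{Cor_all}
Every compact Riemann surface of genus two is isomorphic to $S_\x$ for some $\x\in\De$. This is false if $\frac14$ is replaced in (\ref{Deps}) by any smaller constant.
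\end{corollary}

\pf Choose a homology basis for which the period matrix lies in $\Fund$, and apply Theorem \ref{Thm_main} and Torelli's theorem.

For the second assertion, join two pairs of pants by three cylinders of modulus $M$. The three core curves are non-separating and form a pants decomposition, so every essential separating curve meets one of them essentially. By (\ref{lengtharea}), an annulus about such a curve has modulus at most $1/M$. By (\ref{collar}), every way of sewing this surface therefore has $|\epsilon|\ge\frac14e^{-2\pi/M}D(\tau_1)D(\tau_2)$, and $M$ is arbitrary. \qed

\medskip
The constant cannot be increased either. The estimate of Step 4 above shows that $Y_{11}\to\infty$ when $\tau_1=\tau_2=2i$ and $\epsilon\to-\pi^2$, so $F^{\epsilon}$ does not extend to this boundary point.

\subsection{An Explicit Domain of Injectivity}

Theorem \ref{Thm_main} specifies the range of the inverse through conditions on $\Omega$. We now give a domain of injectivity that is explicit in the sewing parameters. The commutator calculation in the next Lemma is of the kind used by Johnson \cite{J}.

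\begin{lemma}\label{Lem_16}
Let $c,c'$ be non-isotopic essential separating simple closed curves on a genus two surface $S$. If they induce the same splitting $H_1(S,\ZZ)=H^{(1)}\oplus H^{(2)}$, then $i(c,c')\ge16$.
\end{lemma}

\pf Take $c,c'$ to be hyperbolic geodesics. They intersect, since disjoint essential separating curves in genus two are isotopic. The hyperelliptic involution acts on each of them by a half rotation. Each curve divides the Weierstrass points into two triples. These triples are determined by the splitting modulo $2$, so they are the same for both curves.

On the quotient sphere the image of $c$ bounds two discs, each containing three branch points. The image of $c'$ meets each disc in $n$ arcs, where $i(c,c')=4n$. There are no bigons upstairs, so each arc cuts off one branch point from the other two. Let $n_1,n_2,n_3$ count the arcs cutting off the three points of one disc. These points lie on the same side of the image of $c'$, so the $n_i$ have equal parity. If $n\le3$, it follows that in both discs the counts are $(2,0,0)$ up to order, or in both they are $(1,1,1)$.

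Collapse $c$ to a point. This maps $\pi_1(S)$ onto $\mathcal K=H^{(1)}*H^{(2)}$. The involution acts by $-1$ on homology, so $c'$ maps to a word
\[
\lambda_1\mu_1\cdots\lambda_n\mu_n\,\lambda_1^{-1}\mu_1^{-1}\cdots\lambda_n^{-1}\mu_n^{-1},
\]
where $\lambda_i\in H^{(1)}$ and $\mu_j\in H^{(2)}$ are the primitive classes of the lifted arcs. Arcs cutting off the same branch point have equal classes up to sign, and arcs cutting off different points have independent classes. In $[\mathcal K,\mathcal K]/[\mathcal K,[\mathcal K,\mathcal K]]=H^{(1)}\otimes H^{(2)}$ the word becomes
\[
\sum_{i,j}M_{ij}\,\lambda_i\otimes\mu_j,\qquad M_{ij}=1\ \ (i\le j),\qquad M_{ij}=-1\ \ (i>j).
\]
This sum must vanish, because $c'$ is a commutator of two loops whose homology classes both lie in $H^{(1)}$. In the case $(2,0,0)$, however, it equals $\pm2\lambda_1\otimes\mu_1$. In the case $(1,1,1)$ the $3\times3$ matrix $M$ is invertible, and the $\lambda_i$ and the $\mu_j$ both have rank two, so the sum has rank at least $2+2-3=1$. Hence $n\ge4$. \qed

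\begin{theorem}\label{Thm_inj}
$F^{\epsilon}$ maps the $G$-invariant domain $|\epsilon|<\frac14e^{-\pi/8}D(\tau_1)D(\tau_2)$ biholomorphically onto its image. This domain contains all points with $|\epsilon|\le\frac16D(\tau_1)D(\tau_2)$.
\end{theorem}

\pf Let $\x,\x'$ be points of this domain with the same period matrix. We may assume that it is not diagonal. By Torelli's theorem there is an isomorphism $S_\x\to S_{\x'}$ respecting the homology bases. The two sewing circles then induce the same splitting. By (\ref{collar}) each has an annulus of modulus greater than $\frac1{16}$, so by (\ref{lengtharea}) and Lemma \ref{Lem_16} they are isotopic.

The isomorphism therefore lifts to a conformal map $O_\x\to O_{\x'}$, which we may choose to conjugate each generator of $\mathcal K_\x$ to the corresponding generator of $\mathcal K_{\x'}$. By Marden's isomorphism theorem \cite[Theorem 8.1]{Mar}, an isomorphism of geometrically finite groups induced by a conformal map between their regions of discontinuity is conjugation by a M\"obius transformation. This transformation fixes $0$ and $\infty$ and commutes with translation by $2\pi i$. So it is the identity, and $\x=\x'$. \qed

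\section{Inverting the Period Map in the $\rho$ Formalism}
\label{Sect_Rho}

In this formalism the Schwarz lemma replaces the energy estimates. It produces an inverse on an explicit domain, and it also shows that there is no global inverse.

\subsection{Invertibility over the Fundamental Domain}

For $\Omega\in\HH_2$ and $s\ge0$ put
\begin{gather*}
\kappa(\Omega)=\frac{\det Y}{Y_{11}}-\frac14\max_{\gamma\in SL(2,\ZZ)}\Im\gamma\Omega_{11},\\
\mathcal W_s=\{\Omega\in\HH_2:\ \kappa(\Omega)>s,\ \ \Omega_{12}\notin\ZZ+\ZZ\Omega_{11}\}.
\end{gather*}
The function $\kappa$ is continuous, and both $\kappa$ and $\mathcal W_s$ are $L$-invariant.

\begin{lemma}\label{Lem_W}
$\mathcal W_0$ does not meet $\mathcal R$.
\end{lemma}

\pf The last row of a matrix in $Sp(4,\ZZ)$ is a primitive vector. Right multiplication by an element of $\Gamma_1\times\Gamma_2$ makes its first two entries zero. Right multiplication by a suitable $\diag(A,(A^T)^{-1})$ with $A\in GL(2,\ZZ)$ then makes it $(0,0,0,1)$. Hence every point of $\mathcal R$ is $L$-equivalent to a matrix $\Omega=A\diag(t_1,t_2)A^T$ with $A\in GL(2,\ZZ)$ and $t_a\in\HH_1$.

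Let $(m,n)$ be the first row of $A$. If $mn=0$ then $\Omega_{12}\in\ZZ\Omega_{11}$. Otherwise $Y_{11}=m^2\Im t_1+n^2\Im t_2\ge2\sqrt{\det Y}$, so that $\kappa(\Omega)\le0$. \qed

\begin{theorem}\label{Thm_rho}
Let $\kappa_0=\frac1\pi\log(1+\sqrt2)=0.2805\ldots$ and $\mathcal U^{\rho}=\mathcal W_{\kappa_0}$. There is an $L$-invariant open subset of $\Dr$ which $F^{\rho}$ maps biholomorphically onto $\mathcal U^{\rho}/Z$. The domain $\mathcal U^{\rho}$ contains every non-diagonal point of $\Fund$.
\end{theorem}

\pf In the coordinate $Q=e^{2\pi i\Omega_{22}}$, the quotient $\mathcal W_0/Z$ is a bundle of punctured discs $0<|Q|<Q_0(\Omega_{11},\Omega_{12})$ over the connected base $\Omega_{12}\notin\ZZ+\ZZ\Omega_{11}$. Here $Q_0$ is continuous and $|Q|/Q_0=e^{-2\pi\kappa}$.

By (\ref{rhoexp}), $F^{\rho}$ maps the locus $\rho=0$ bijectively to the zero section $Q=0$, and is locally biholomorphic along it. So it has a holomorphic inverse $\Phi$ on a thin disc bundle about the zero section. By Theorem \ref{Thm_local} and Lemma \ref{Lem_W}, $\Phi$ continues analytically along every path in $\mathcal W_0/Z$. The thin punctured bundle carries the whole fundamental group of $\mathcal W_0/Z$, so the continuation is single-valued. Thus $\Phi=(\tau,w,\rho)$ is holomorphic for $|Q|<Q_0$. It is $L$-equivariant near the zero section, and hence everywhere.

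Fix integers $m,n$ and put $\lambda=2\pi i(m\tau+n)$. Consider the functions
\[
\chi=-\frac{\rho}{(w-\lambda)^2}\qquad\text{and, if }\lambda\ne0,\qquad\chi=\frac{\rho}{\lambda^2}.
\]
In the first case $z\mapsto g(z)-\lambda$ has squared trace $1/\chi$. In the second, the commutator of $g$ and translation by $\lambda$ has trace $2-1/\chi$. In either case the transformation is loxodromic exactly when $1/\chi\notin[0,4]$. This holds on $\Dr$, where $|\chi|<\frac14$, and it is preserved by quasiconformal conjugation. So by Theorem \ref{Thm_local} it holds throughout $\mathcal W_0/Z$.

On each disc $|Q|<Q_0$, therefore, $\chi$ is holomorphic, vanishes at the centre, and omits $[\frac14,\infty)$. The complement of this ray is the conformal image of the unit disc under $q\mapsto q/(1+q)^2$. By the Schwarz lemma,
\[
|\chi|\le\frac{e^{-2\pi\kappa}}{(1-e^{-2\pi\kappa})^2}=\frac{1}{4\sinh^2\pi\kappa}.
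\]
For $\kappa>\kappa_0$ this is less than $\frac14$. As $m,n$ vary, these are exactly the inequalities (\ref{Drho}). So $\Phi$ maps $\mathcal U^{\rho}/Z$ into $\Dr$, and $F^{\rho}\circ\Phi$ is the identity there by analytic continuation. The image of $\Phi$ is the required open set.

Finally let $\Omega\in\Fund$ be non-diagonal. By (\ref{Fund}) we have $\Omega_{12}\notin\ZZ+\ZZ\Omega_{11}$, the maximum in the definition of $\kappa$ equals $Y_{11}$, and $\det Y\ge\frac34Y_{11}^2$. Hence $\kappa\ge\frac12Y_{11}\ge\sqrt3/4>\kappa_0$. \qed

\begin{corollary}\label{Cor_rho}
Every compact Riemann surface of genus two is isomorphic to $S_\x$ for some $\x\in\Dr$. \qed
\end{corollary}

The inequalities (\ref{Drho}) say that the isometric circles of $g^{\pm1}$ and their translates bound disjoint discs. These are the groups with a simple Ford domain studied by Lackenby and Purcell \cite{LP}. So Corollary \ref{Cor_rho} shows that every genus two surface is the conformal boundary of such a group.

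\subsection{Failure of Global Injectivity}

The period matrix does not detect Dehn twists about separating curves. We show that $\Dr$ contains arbitrarily many twists of one surface about such a curve.

\begin{theorem}\label{Thm_noninj}
For every $k$ there are $k$ distinct points of $\Dr$ with the same image under $F^{\rho}$.
\end{theorem}

\pf We use the coordinate $u=z/2\pi i$, in which the lattice is $\ZZ+\ZZ\tau$ and $g(u)=\omega+t/u$, with $\omega=w/2\pi i$ and $t=-\rho/4\pi^2$. Let $\x$ be the point with $\tau=2iN$, $\omega=iN$, $t=\frac1{16}$, where $N$ is a large constant. The sewing circles have radius $\frac14$.

The strips $|\Im u|<\frac18$ and $|\Im(u-\omega)|<\frac18$ join up in $S_\x$ to form an annulus $\mathcal A$. Its core $c$ separates the surface, since the region $0<\Im u<N$ is glued only to itself. In $\mathcal K_\x$ the curve $c$ represents the commutator of $g$ and $u\mapsto u+1$. The reflection $u\mapsto-\bar u$ commutes with $g$, preserves the lattice, and fixes a crosscut of $\mathcal A$ pointwise. So we may identify $\mathcal A$ with $\{0<\Im s<m\}/\ZZ$ in such a way that the reflection becomes $s\mapsto-\bar s$.

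For $\zeta\in\HH_1$ let $\mu_\zeta$ be the Beltrami coefficient equal to $\frac{im-\zeta}{im+\zeta}\,d\bar s/ds$ on $\mathcal A$ and to zero elsewhere. It is the coefficient of the real linear map fixing $1$ and sending $im$ to $\zeta$. In the deformed surface $\mathcal A$ has modulus $\Im\zeta$, and replacing $\zeta$ by $\zeta+1$ changes the marking by a Dehn twist about $c$. Hence $\Pi(\mu_{\zeta+1})=\Pi(\mu_\zeta)$. Write $\x(\zeta)=P(\mu_\zeta)$, with parameters $\tau(\zeta),\omega(\zeta),t(\zeta)$. We claim that
\begin{equation}
\x(\zeta)\in\Dr\qquad\text{whenever}\qquad|\Re\zeta|\le\Im\zeta. \label{sector}
\end{equation}

The map $f^{\mu_\zeta}$ commutes with $u\mapsto u+1$, and is conformal on each strip $jN+\frac14<\Im u<(j+1)N-\frac14$. So in the cylinder $\CC/\ZZ$, any two of the points $n\tau(\zeta)$, $\omega(\zeta)+n\tau(\zeta)$ with $n\in\ZZ$ are separated by an essential annulus of modulus $N-\frac12$. By Teichm\"uller's module theorem \cite[Chapter 4]{Ah}, a plane annulus separating $\{0,a\}$ from $\{b,\infty\}$ has modulus at most $\frac1{2\pi}\log16(|b/a|+1)$. Applying this in the coordinate $e^{2\pi iu}$, we see that the imaginary parts of our points differ by more than $1$, provided $N$ is large enough independently of $\zeta$. Thus $1$ is a shortest vector of the lattice, and $\omega(\zeta)$ is at distance more than $1$ from the lattice. To prove (\ref{sector}) it remains to show that $|t(\zeta)|<\frac14$.

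The commutator has trace $2-1/t$ and is loxodromic, so $t(\zeta)$ omits $0$ and $[\frac14,\infty)$. The map $\ell\mapsto1/(4\cosh^2\ell)$ is a covering of the complement of this set by the right half-plane. So $t=1/(4\cosh^2\ell)$ for a holomorphic function $\ell(\zeta)$ with $\Re\ell>0$ and $\ell(im)>0$. For imaginary $\zeta$ the map $f^{\mu_\zeta}$ commutes with the reflection, so $t(\zeta)$ is real. By continuity $\ell$ is positive on the imaginary axis. By the Schwarz--Pick lemma, the hyperbolic distance from $\ell(\zeta)$ to the positive axis is at most the distance from $\zeta$ to the imaginary axis. In the sector (\ref{sector}) this means that $|\Im\ell|\le\Re\ell$. Then
\[
|\cosh\ell|^2=1+\sinh^2(\Re\ell)-\sin^2(\Im\ell)>1,
\]
which proves (\ref{sector}).

Next we show that $t(\zeta)$ has no integer period $n\ge1$. If it had, then for $\Im\zeta\ge n$ it would be a bounded holomorphic function of $e^{2\pi i\zeta/n}$, of modulus less than $\frac14$. By the maximum principle, $|t|\le t_0<\frac14$ there. For imaginary $\zeta$ with $\Im\zeta\ge n$, the surface $S_{\x(\zeta)}$ would then contain the round annulus $2t_0<|u|<\frac12$ about the sewing circle, and an annulus of modulus $\Im\zeta$ about $c$. These two curves intersect essentially, since the commutator is not conjugate to a translation. Letting $\zeta\to i\infty$ contradicts (\ref{lengtharea}).

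Hence the numbers $t(\zeta),t(\zeta+1),\ldots,t(\zeta+k-1)$ are distinct for all $\zeta$ outside a discrete set. Choose such a $\zeta$ for which $\zeta,\ldots,\zeta+k-1$ all lie in the sector (\ref{sector}). The $k$ points $\x(\zeta+j)$ are distinct, lie in $\Dr$, and have the same period matrix by Proposition \ref{Prop_P}. \qed

\section{Comparing the $\epsilon$ and $\rho$ Parameterizations}
\label{Sect_Comp}

In \cite[Theorem 7.1]{MT1} the two sets of sewing parameters are related near a degeneration point. The results above relate them at every genus two surface. Note that $Z\subset\Gamma_2$ acts on $\De$ by $\tau_2\mapsto\tau_2+1$.

\begin{theorem}
There are $\Gamma_1$-invariant open sets $\mathcal I^{\epsilon}\subset\De$ and $\mathcal I^{\rho}\subset\Dr$, the first also $Z$-invariant, and a $\Gamma_1$-equivariant biholomorphism $\mathcal I^{\epsilon}/Z\to\mathcal I^{\rho}$ that preserves period matrices modulo $Z$. Every compact Riemann surface of genus two is represented in both sets.
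\end{theorem}

\pf The open set $\mathcal I=\mathcal U^{\epsilon}\cap\mathcal U^{\rho}$ is invariant under $\Gamma_1$ and $Z$, and contains every non-diagonal point of $\Fund$. Let $\mathcal I^{\epsilon}$ and $\mathcal I^{\rho}$ be its images under the equivariant inverses of Theorems \ref{Thm_main} and \ref{Thm_rho}. Then $\Phi\circ F^{\epsilon}$ is the required map. \qed

\medskip
Theorem \ref{Thm_noninj} shows that the restriction to a subdomain cannot be dropped in the $\rho$-formalism. In the $\epsilon$-formalism we have proved uniqueness over $\mathcal U^{\epsilon}$, and injectivity on the domain of Theorem \ref{Thm_inj}. Whether $F^{\epsilon}$ is injective on all of $\De$ remains open.

\end{document}
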